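# Information Embedding on Adaptive Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

Ahmadi, Asnani, Simeone and Permuter found the optimal rate for source coding in which one decoder acquires side information through actions and a second decoder observes a function of those actions. Their actions are non-adaptive. They remarked that adaptive actions can do better, but gave no rate formula for them.

We prove an adaptive coding theorem that subtracts an explicit term from their rate, over the same set of test channels. A new converse shows that the resulting rate is optimal in several regimes. These include lossless reconstruction at either decoder, and deterministic side information with fully observed actions. We also determine how much information can be embedded in two classes of systems, one of which is cascade source coding with relay side information under logarithmic loss. Finally, an example that can be checked by hand shows that the Cuff–Su–El Gamal inner bound for cascade source coding is not tight. The unrestricted adaptive problem contains such cascade networks and remains open.

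## 1. Model and previous results

All alphabets are finite and logarithms are natural. An encoder maps an i.i.d. source $X^n$ to a message $M$ with at most $e^{nR}$ values. At time $i$, Decoder 1 takes an action $A_i$ and receives $Y_i$ through a memoryless channel $p(y|x,a)$, as in [2]. It finally outputs $\hat X^n(M,Y^n)$. Decoder 2 sees $B_i=f(A_i)$ and outputs $Z^n(B^n)$.

A rate is achievable if, for every $\epsilon>0$ and all large $n$, some code keeps the expected time averages of the nonnegative functions $d_1(X_i,\hat X_i)$, $d_2(X_i,Z_i)$ and $\Lambda(A_i)$ at most $D_1+\epsilon$, $D_2+\epsilon$ and $\Gamma+\epsilon$. The infimum of achievable rates is denoted by

- $R_{\rm na}$ for *non-adaptive* actions $A_i=a_i(M)$;
- $R_{\rm ad}$ for *adaptive* actions $A_i=a_i(M,Y^{i-1})$.

Write $B=f(A)$. Let $\mathcal P$ be the set of laws $p(x)p(z,a,u|x)p(y|x,a)$ that satisfy $I(X;B,Z)\le H(B)$ and, for some function $g$,
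$$
\mathbb E d_1(X,g(U,Y))\le D_1,\qquad \mathbb E d_2(X,Z)\le D_2,\qquad \mathbb E\Lambda(A)\le\Gamma. \tag{1}
$$
A minimum over an empty set is $+\infty$.

**Theorem A** ([1, Proposition 1]). *$R_{\rm na}=\min_{\mathcal P}F$, where*
$$
F=I(X;Z,A)+I(X;U|Z,A,Y).
$$

Remark 1 of [1] observes that adaptivity can help when $R=0$. I know of no later characterization of $R_{\rm ad}$. Adaptivity is useless without Decoder 2 [3], when Decoder 2 is causal [1], and in the cascade models of [4].

Call the actions *idle* if $f(a)=a$ and $p(y|x,a)=p(y|x)$. They then act as a link of rate $C=\max\{H(A):\mathbb E\Lambda(A)\le\Gamma\}$, and the model is a cascade network with side information at the relay [5, 6]. The best general bounds I know for that network are those of Cuff, Su and El Gamal [5]. Their inner bound is
$$
R\ge I(X;U|Y),\qquad C\ge I(X;V)+I(U,Y;Z|V), \tag{2}
$$
over laws $p(x,y)p(u|x)p(z|u,y)$ meeting the distortion constraints, with $V$ a function of $U$. Their outer bound replaces the second inequality by $C\ge I(X,Y;Z)$. Exact results are known for lossless computation [5], when the encoder knows $Y$ [7], and under common reconstruction [8].

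## 2. New results

For a law in $\mathcal P$, put
$$
G=I(Z;Y|A),\qquad \theta=\min\Big\{1,\frac{I(Z;X|B)}{I(Z;A,Y|B)}\Big\}.
$$
Here and below, such a minimum equals $1$ if the denominator vanishes. Since $Z-(X,A)-Y$ is a Markov chain,
$$
F-G=I(X;A)+I(X;Z,U|A,Y). \tag{3}
$$

**Theorem 1 (a lower rate).** *For every instance,*
$$
R_{\rm ad}\le\inf_{\mathcal P}\,(F-\theta G).
$$
*If some minimizer in Theorem A has $G>0$, then $R_{\rm ad}<R_{\rm na}$.*

Suppose the vectors $p(\cdot|x,a)$, $x\in\mathcal X$, are linearly independent for each $a$. Then $G=0$ forces $p(x|z,a)=p(x|a)$. For such channels, the rate of Theorem A is strictly beaten whenever its optimal $Z$ tells anything about $X$ beyond what $A$ does.

Let $\mathcal O$ be the set of laws $p(x)p(u|x)p(y|x,a)p(z|u,y)$, with $A$ a function of $U$, that satisfy (1) and
$$
I(X;B,Z)+I(Y;Z|X,U)\le H(B). \tag{4}
$$
Put $\Phi=I(X;A)+I(X;U|A,Y)$.

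**Theorem 2 (converse).** *For every instance, $R_{\rm ad}\ge\min_{\mathcal O}\Phi$. One may take $|\mathcal U|\le|\mathcal X||\mathcal A||\mathcal Z|+3$.*

**Theorem 3 (exact rate).** *The formula*
$$
R_{\rm ad}=\min_{\mathcal P}\big[I(X;A)+I(X;Z,U|A,Y)\big] \tag{5}
$$
*holds in each of the following cases. Data not mentioned are arbitrary.*

*(a) Decoder 1 is lossless: $d_1$ is Hamming distortion and $D_1=0$.*

*(b) Decoder 2 recovers a function of the source: $d_2(x,z)=1\{z\ne\phi(x)\}$ and $D_2=0$.*

*(c) $f$ is injective and $Y$ is a function of $(X,A)$.*

*(d) $d_1$ is Hamming distortion and $D_1$ is sufficiently small, under three nondegeneracy conditions: all $p(y|x,a)$ are positive; $D_2>D_{\min}:=\mathbb E\min_z d_2(X,z)$; and at $D_1=0$ the problem (5) is feasible and each minimizer has $p(x,a)>0$ for all $(x,a)$.*

*Moreover, for injective $f$ and arbitrary channels and distortions, the right side of (5) is the optimal rate among adaptive codes whose encoder can reproduce $Z^n$ with vanishing error probability.*

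The last requirement is Steinberg's common reconstruction [9]. Every non-adaptive code satisfies it.

**Example.** In the binary example of [1], $X$ is a fair bit, $f(a)=a$, the distortions are Hamming, $D_1=0$, and actions are free. The two actions select a Z-channel or its mirror image, each of capacity $C_Z$.

The objective in (5) is $\ln2-I(X;Y|A)\ge\ln2-C_Z$. Equality holds for uniform $A$ and mirrored capacity-achieving laws $p(x|a)$. Then $H(B)=H(X)$, so $Z=X$ is feasible. Thus
$$
R_{\rm ad}=\ln2-C_Z\qquad\text{for every }D_2\ge0.
$$
The rate penalty for embedding plotted in [1] therefore disappears. With crossover probability $1/2$ and $D_2=0$, the rate falls from $1$ bit to $1-\log_2(5/4)\approx0.678$ bit.

Next, replace the constraint on $d_2$ by $\frac1nI(X^n;B^n)\ge\Delta-\epsilon$. This measures the embedded information directly.

**Theorem 4 (embedded information).** *The optimal adaptive rate is at least $\min\Phi$, taken over laws $p(x)p(u|x)p(y|x,a)p(s|u,y)$, with $A$ a function of $U$, that meet the constraints $D_1$ and $\Gamma$ and satisfy*
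$$
\Delta\le\min\{I(X;U,S),\ H(B)-I(Y;S|X,U)\}. \tag{6}
$$
*Equality holds in each of the following cases.*

*(i) $Y$ is a function of $(X,A)$, and $f$ is arbitrary.*

*(ii) $\mathcal A=\mathcal A_0\times\mathcal B$, $f(a_0,b)=b$, the channel is an arbitrary $p(y|x,a_0)$, and the cost is $\Lambda_0(a_0)+\Lambda_1(b)$.*

The proof also covers symbolwise logarithmic loss [11], with $D_2=H(X)-\Delta$. Case (ii) with $|\mathcal A_0|=1$ solves the cascade network when the last node estimates $X$ under that loss.

**Theorem 5 (the bound (2) is not tight).**

*(a) There is an instance with idle actions in which adaptive codes achieve a point outside the closure of the region given by (1) and (2).*

*(b) The inner bound of [5] is strictly suboptimal in its original setting, which has one distortion measure $d(x,y,z)$ and no reconstruction at the relay.*

## 3. Achievability

The scheme combines Wyner–Ziv binning with block-Markov embedding as in [1, 10]. Decoder 1 decodes $Z^n$ partway through a block, in the spirit of dynamic decode-and-forward [12]. It embeds the index of $Z^n$ in the actions of the next block.

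### 3.1 Two standard tools

We use typicality as in [13, Chapter 2]. Fix $\delta>0$. The typicality tolerances increase through the finitely many coding steps, and all are chosen small in terms of $\delta$. "Whp" means with probability tending to one.

A *$W$-book over $K$ of rate $r$* assigns to each sequence $k^n$ a list of $\lceil e^{nr}\rceil$ independent words with law $\prod_i p(w_i|k_i)$. A node holding $T^n$, where $K$ is a function of $T$, *selects* the first word in the list for $K^n$ that is jointly typical with $T^n$. If there is none, it uses a fixed default word. The book is always independent of $T^n$.

**Covering.** If $T^n$ is typical whp and $r=I(T;W|K)+\delta$, then selection succeeds whp [13, Lemma 3.3].

Suppose also that $W-T-O$ is a Markov chain, and that $(T^n,O^n)$ is typical whp and independent of the book. Then $(W^n,T^n,O^n)$ is typical whp. This is the Markov lemma. Given $(T^n,O^n)$, the law of a successfully selected word is invariant under permutations fixing $T^n$, so the law of large numbers for sampling without replacement applies.

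**Packing.** Suppose another node knows $K^n$ and observes $O^m$, where $m=\lfloor tn\rfloor$ and $0\le t\le1$. Assume that $O^m$ depends on the book only through the selected word, and that $(K^m,W^m,O^m)$ is typical whp. Then this node recovers the selected index whp from a random bin index of rate
$$
\big(r-tI(W;O|K)+\delta\big)^+.
$$

To see this, fix an index $j$ and run the system again with word $j$ deleted. If $j$ was not selected, both runs give the same $O^m$. In the second run, $O^m$ is independent of word $j$ given $K^n$. By the joint typicality lemma, the probability that $j$ is unselected and its prefix is typical with $(K^m,O^m)$ is therefore at most $e^{-n(tI(W;O|K)-\delta/2)}$. Multiply by the bin-collision probability and sum over $j$.

### 3.2 The code

**Proposition 6.** *Consider a law $p(x)p(v,z,a,u|x)p(y|x,a)$ in which $B=f(A)$ is a function of $V$ and $I(X;V,Z)\le H(B)$. Put*
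$$
t=\min\Big\{1,\frac{I(Z;X|V)}{I(Z;A,Y|V)}\Big\},
$$
$$
\rho=I(X;V,Z,A)+I(X;U|V,Z,A,Y)-tI(Z;Y|V,A).
$$
*For every $\epsilon>0$ and all large blocklengths, there is an adaptive code of rate $\rho+\epsilon$ in which Decoder 1 outputs a $U$-sequence and Decoder 2 outputs a $(V,Z)$-sequence. With probability at least $1-\epsilon$, the empirical laws of $(X,A,U,Y)$ and $(X,V,Z)$ are within $\epsilon$ of the given ones, and the encoder knows the output of Decoder 2.*

*Proof.* First assume $I(X;V,Z)+3\delta<H(B)$. Use $L$ blocks of length $n$, with fresh books in each block. Split each block into a first segment of length $\lfloor tn\rfloor$ and the remainder.

Let $J_l$ be the index of the $Z$-word in block $l$, and set $J_0=1$. In block $l$, the encoder selects each of the following words to be typical with the source and with all earlier selections of that block.

1. There is a separate $V$-book of rate $I(X;V)+\delta$ for each possible value of $J_{l-1}$. The encoder selects $V^n$ from book $J_{l-1}$ and sends its index within that book.

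2. It selects $Z^n$ from a book over $V$ of rate $I(X;Z|V)+\delta$. It sends a bin index of $J_l$, of rate $I(X;Z|V)-tI(Z;A,Y|V)+2\delta$. This rate is positive by the choice of $t$.

3. On the first segment, it selects actions from a book over $V$ of rate $I(X,Z;A|V)+\delta$. On the second, it uses a book over $(V,Z)$ of rate $I(X;A|V,Z)+\delta$. These rates are per symbol of the segment. It sends both indices.

4. It selects $U^n$ from a book over $(V,Z,A)$ of rate $I(X;U|V,Z,A)+\delta$. It sends a bin index of rate $I(X;U|V,Z,A,Y)+2\delta$.

In steps 1 and 2, typicality is required on each segment separately. The two success probabilities for a random word multiply, so the covering rate is unchanged. Hence all selections succeed whp.

We analyze the system in which the selected actions are always taken. It agrees with the real system until the first decoding error. In this system all selections are independent of the channel noise, so $Y$ is jointly typical with them on each segment whp.

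*Decoder 1* knows $J_{l-1}$ from the preceding block. It therefore knows $V^n$ and the actions of the first segment. After taking these actions, it recovers $J_l$ by packing with $O=(A,Y)$. It now knows $Z^n$, and hence the remaining actions. At the end of the block it recovers $U^n$ by packing with $O=Y$.

*Decoder 2* observes the $B$-sequence determined by the selected $V$-word. The $V$-books of a block contain $e^{n(I(X;V,Z)+2\delta+o(1))}$ words in total. By the deletion argument, each word is unselected and matches the observed typical $B$-sequence with probability at most $e^{-n(H(B)-\delta/2)}$. Decoder 2 thus identifies both $V^n$ and $J_{l-1}$ whp. It recovers $(V^n,Z^n)$ in every block but the last, where it outputs a constant.

Up to $6\delta$, the total rate is
$$
I(X;V,Z)-tI(Z;A,Y|V)+tI(X,Z;A|V)+(1-t)I(X;A|V,Z)+I(X;U|V,Z,A,Y).
$$
This equals $\rho$, because $I(X,Z;A|V)-I(X;A|V,Z)=I(Z;A|V)$. Take $\delta$ small, $L$ large, and then $n$ large. Pad for other blocklengths, and fix a good realization of the books and bins.

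It remains to treat $I(X;V,Z)=H(B)$.

Suppose $I(X;V,Z|B)>0$. Adjoin the original $(V,Z)$ to $U$. Then, independently with probability $\eta$, replace $V$ by the marked symbol $(*,B)$ and $Z$ by a constant. This multiplies $I(X;V,Z|B)$ by $1-\eta$, so the constraint becomes strict. Both terms of the ratio defining $t$ are also multiplied by $1-\eta$, so $t$ is unchanged. Let $\eta\to0$ and use continuity.

Suppose $I(X;V,Z|B)=0$. Use the same encoder and Decoder 1, whose analysis did not use the constraint. Decoder 2 draws $(V_i,Z_i)$ from $p(v,z|B_i)$, using randomness that is fixed along with the books. ∎

**Proof of Theorem 1.** Apply Proposition 6 with $V=B$. Then $t=\theta$ and $\rho=F-\theta G$.

Now let a minimizer of $F$ have $G>0$. If $\theta=0$, then $I(X;Z|B)=0$. Adjoin $Z$ to $U$, and replace $Z$ by the function of $B$ that minimizes expected $d_2$-distortion. The new law lies in $\mathcal P$, and by (3) its objective is $F-G<F$. This contradicts minimality. Hence $\theta G>0$. ∎

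## 4. The converse

The rate bound in the next lemma is the adaptive vending-machine bound of [2, 3]. We derive it with an auxiliary variable that also expresses $H(B^n|X^n)$ exactly.

**Lemma 7.** *Every adaptive code induces a law $p(x)p(u|x)p(y|x,a)p(s|u,y)$ in which $A$ is a function of $U$, and $B$ and $Z$ are functions of $S$. This law satisfies (1) at the code's own distortions and cost. Moreover,*
$$
R\ge\Phi,\qquad I(X;S)=\tfrac1nI(X^n;B^n),\qquad I(X;S)+I(Y;S|X,U)\le H(B), \tag{7}
$$
$$
I(Y;Z|X,U)\le\tfrac1nH(Z^n|X^n). \tag{8}
$$

*Proof.* Write $Y_i$ as a function of $(X_i,A_i,N_i)$, with $N^n$ i.i.d. and independent of $X^n$. Define
$$
U_i=(M,Y^{i-1},X_{i+1}^n),\qquad S_i=(B^n,X_{i+1}^n).
$$
The action $A_i$ is a function of $U_i$, and $N_i^n$ is independent of $(X^n,Y^{i-1})$. Thus $Y_i$ has law $p(\cdot|X_i,A_i)$ given $(X_i,U_i)$.

Running the code forward shows that $Y_{i+1}^n$ is a function of $(U_i,Y_i,N_{i+1}^n)$. This gives the Markov chain
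$$
(S_i,\hat X_i)-(U_i,Y_i)-X_i.
$$

Let $Q$ be an independent uniform time index. Put $U=(U_Q,Q)$, $S=(S_Q,Q)$, $X=X_Q$, and so on. These variables have the stated factorization. By the Markov chain, the best function $g(U,Y)$ has distortion at most that of $\hat X_Q$.

For the rate,
$$
\begin{aligned}
nR&\ge I(X^n;M,Y^n)-I(X^n;Y^n|M)\\
&\ge\sum_i I(X_i;U_i,Y_i)-\sum_i\big[H(Y_i|M,Y^{i-1})-H(Y_i|X_i,A_i)\big]\\
&\ge n\big[I(X;U,Y)-I(X;Y|A)\big]=n\Phi.
\end{aligned}
$$
The last inequality uses that $A_i$ is a function of $(M,Y^{i-1})$.

The chain rule and the independence of the source letters give $I(X^n;B^n)=\sum_iI(X_i;S_i)=nI(X;S)$.

For any function $W$ of $(M,Y^n)$,
$$
H(W|X^n)=\sum_iI(W;Y_i|X^n,Y^{i-1})=\sum_iI(W;Y_i|X_i,U_i). \tag{9}
$$
The second equality holds because $(W,Y_i)$ is a function of $(X_i,U_i,N_i^n)$, and so is independent of $X^{i-1}$ given $(X_i,U_i)$.

With $W=B^n$, identity (9) gives $H(B^n|X^n)=nI(Y;S|X,U)$. Since $H(B^n)\le nH(B)$, this completes (7). With $W=Z^n$ it gives (8). ∎

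**Proof of Theorem 2.** Since $(B,Z)$ is a function of $S$, (7) implies (4).

Reweighting the values of $U$, while keeping all conditional laws given $U$, preserves the Markov relations and the channel. By Carathéodory's theorem, $|\mathcal X||\mathcal A||\mathcal Z|+3$ values suffice to preserve $p(x,a,z)$, $H(X|U,Y)$, $I(Y;Z|X,U)$ and $\mathbb Ed_1$. These determine $\Phi$ and all the constraints. The laws now range over a compact set, so we may let $\epsilon\to0$. ∎

## 5. Proof of Theorem 3

Adjoining $(Z,A)$ to $U$ turns a law in $\mathcal P$ into a law in $\mathcal O$ with $\Phi=F-G$. Together with Theorems 1 and 2, this shows that both sides of (5) lie between
$$
\min_{\mathcal O}\Phi\qquad\text{and}\qquad\inf_{\mathcal P}(F-\theta G).
$$
We may assume that $\mathcal O$ is nonempty. It suffices to find a minimizer in $\mathcal O$ with
$$
I(Y;Z|X,U)=0\qquad\text{and}\qquad I(A;Z|X,B)=0. \tag{10}
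$$
Indeed, the first condition gives $(U,Z)-(X,A)-Y$, so the law belongs to $\mathcal P$. The two conditions together give $Z-(X,B)-(A,Y)$, so $\theta=1$. Finally, $Z-(U,Y)-X$ and (3) give $F-G=\Phi$.

Take a minimizer in $\mathcal O$.

**(a)** Since $X=g(U,Y)$, we have $\Phi=I(X;A)+H(X|A,Y)$. Replace $U$ by $(X,A)$ and redraw $Z$ from $p(z|x,b)$. This preserves $\Phi$, the law of $(X,B,Z)$, and feasibility. The new law satisfies (10).

**(b)** Here $Z=\phi(X)$, so (10) holds.

**(c)** Here $Y$ is a function of $(X,U)$, and $A$ is a function of $B$. Again (10) holds.

**(d)** Choose a minimizer, with the bounded alphabet of Theorem 2, for each $D_1>0$. Any limit point as $D_1\to0$ is feasible at $D_1=0$ and has objective at most the optimum there. It is therefore a minimizer at $D_1=0$. By (a), its $(X,A)$-marginal is that of a minimizer of (5). By hypothesis and compactness, all $p(x,a)$ are thus bounded away from zero for small $D_1$.

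Fix an output symbol $y_0$. Put $\tilde X=g(U,y_0)$ and $c=\min p(y|x,a)>0$. Then
$$
D_1\ge\Pr(Y=y_0,\ \tilde X\ne X)\ge c\Pr(\tilde X\ne X).
$$
Hence each stochastic matrix $P_a(x,x')=\Pr(\tilde X=x'|X=x,A=a)$ tends to the identity as $D_1\to0$.

Keep the law of $(X,B)$ fixed. Let $q_b(x,z)=q(z|x,b)$ minimize $I(X;Z|B)$ subject to $\mathbb Ed_2\le D_2$. As a function of the distortion level on $[D_{\min},\infty)$, this minimum is convex and nonincreasing, with values in $[0,\ln|\mathcal X|]$. So $q$ minimizes $I(X;Z|B)+\lambda\mathbb Ed_2$ for some
$$
0\le\lambda\le\frac{\ln|\mathcal X|}{D_2-D_{\min}}.
$$
Such a minimizer has the usual Gibbs form $q_b(x,z)\propto r(z|b)e^{-\lambda d_2(x,z)}$, where $r$ is its output law given $B$. Consequently,
$$
q_b(x',z)\le\kappa\,q_b(x,z)\qquad\text{for all }b,x,x',z,
$$
with $\kappa$ independent of $D_1$.

For small $D_1$, every row of $P_a^{-1}-\mathrm{Id}$ has $\ell^1$-norm at most $1/\kappa$. Then $P_a^{-1}q_{f(a)}$ has nonnegative entries and unit row sums. Redraw $Z$ from row $\tilde X$ of this matrix, with $a=A$.

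The new $Z$ is generated from $U$ alone, and $p(z|x,a)=q_{f(a)}(x,z)$. So (10) holds. The distortion constraint holds, $I(X;B,Z)$ has not increased, and $\Phi$ is unchanged. This is the required minimizer.

**Common reconstruction.** Let $f$ be injective. Every law in $\mathcal P$ has $\theta=1$, since $I(Z;Y|A)\le I(Z;X|A)$. Proposition 6 achieves (5) with an encoder that knows $Z^n$.

Conversely, Fano's inequality and (8) show that $I(Y;Z|X,U)\to0$. The cardinality reduction preserves this quantity. The limiting law in $\mathcal O$ therefore satisfies (10), so it lies in $\mathcal P$ and has $R\ge\Phi=F-G$. ∎

## 6. Proof of Theorem 4

**Converse.** Lemma 7 gives $R\ge\Phi$, and (6) with $\Delta-\epsilon$ in place of $\Delta$.

For each $u$, Carathéodory's theorem reduces $S$ to $|\mathcal Y|+2$ values while preserving $p(y|u)$, $H(X|S,U=u)$ and $H(Y|X,S,U=u)$. It then reduces $U$ to $|\mathcal X||\mathcal A|+4$ values while preserving $p(x,a)$, $H(X|U,Y)$, $H(X|U,S)$, $I(Y;S|X,U)$ and $\mathbb Ed_1$. Compactness lets $\epsilon\to0$.

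**Achievability.** If Decoder 2 outputs a sequence $W^n$, then
$$
\tfrac1nH(X^n|B^n)\le\tfrac1n\sum_iH(X_i|B^n)\le H(X_Q|W_Q).
$$
The middle term is the optimal symbolwise logarithmic loss. So approximating an empirical law $p(x,w)$ embeds information $I(X;W)$ under either criterion.

**(i)** Adjoin $Y$ to $U$. This is allowed because $Y$ is a function of $(X,A)$, and it leaves $\Phi$ unchanged. Now (6) gives $\Delta\le\Delta_0:=\min\{I(X;U),H(B)\}$. Choose $(V,Z)$ as follows.

- If $I(X;A)\ge H(B)$, let $V$ consist of $B$ and an independently erased copy of $A$. Let $Z$ be constant.
- Otherwise, let $V=A$ and let $Z$ be an independently erased copy of $U$.

In either case, by continuity, some erasure probability gives $I(X;V,Z)=\Delta_0$. Proposition 6 applies with $t=1$ and $\rho=\Phi$.

**(ii)** Write $A=(A_0,B)$. In each block, the encoder selects an $A_0$-word and sends its index. It then selects a $U$-word over $A_0$ and sends a bin index. Up to $3\delta$, the rate is
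$$
I(X;U)-I(U;Y|A_0)\le I(X;U)-I(U;Y|A)=\Phi.
$$

Decoder 1 takes the actions $A_0^n$ and recovers $U^n$. It then selects an $S$-word over $U$, using $T=(U,Y)$. By the Markov lemma, $(X^n,U^n,S^n)$ is typical whp. Up to $3\delta$, the three codeword indices have total rate
$$
I(X;U)+I(Y;S|U)=I_1+I_2,
$$
where $I_1=I(X;U,S)$ and $I_2=I(Y;S|X,U)$.

The visible component of the action does not affect $Y$. Using sequences typical for $p(b)$, it carries any rate below $H(B)$ at cost arbitrarily close to $\mathbb E\Lambda_1(B)$. From the second block on, Decoder 1 uses it to forward the indices of completed blocks, in order.

As the number of blocks grows and $\delta\to0$, the fraction of blocks delivered tends to $t=\min\{1,H(B)/(I_1+I_2)\}$. The embedded information is at least $tI_1$. If $t<1$, then $tI_1=H(B)-tI_2\ge H(B)-I_2$. So $tI_1\ge\Delta$ in all cases. ∎

## 7. Proof of Theorem 5

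We show that applying (2) to pairs of letters beats every one-letter choice. This strategy was used for the Han–Kobayashi region in [14], and for the Marton and Zhang–Berger regions in [15, 16]. Our example rests on a variable with negative third moment: the product of two independent copies has positive third moment.

Let $h$ be binary entropy and put $\Psi(r)=\ln2-h((1-r)/2)$. We have $\Psi(0)=\Psi'(0)=0$ and $\Psi''(r)=1/(1-r^2)$. Hence
$$
\frac{r^2}{2}\le\Psi(r)\le\frac{r^2}{2(1-r^2)}. \tag{11}
$$

Let $Y=1/8$ with probability $15/16$, and $Y=-7/8$ otherwise. Then
$$
\mathbb EY=\mathbb EY^2=\tfrac1{16},\qquad \mathbb EY^3=-\tfrac{41}{1024}.
$$
Put $\ell=\operatorname{artanh}Y$ and $c_0=\mathbb E\ln\cosh\ell$. A *sign* is a variable with values in $\{\pm1\}$.

### 7.1 One letter

**Lemma 8.** *Let $U$ be independent of $Y$. Let $V$ and a sign $\sigma$ be functions of $U$, and put $s=\mathbb E[\sigma|V]$. For every sign $Z$,*
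$$
I(U,Y;Z|V)-\mathbb E[Z\sigma\ell]\ge-c_0-\tfrac1{32}\mathbb Es^2.
$$

*Proof.* Put $t=\mathbb E[Z|V]$. By the Gibbs variational inequality, the left side is at least
$$
-\mathbb E\ln\sum_zp(z|V)e^{z\sigma\ell}=-c_0-\mathbb E\ln(1+t\sigma Y).
$$
For $r>-1$ we have $\ln(1+r)\le r-r^2/2+r^3/3$. Therefore
$$
\mathbb E[\ln(1+t\sigma Y)|V]\le\frac{ts}{16}-\frac{t^2}{32}-\frac{41\,t^3s}{3072}.
$$
If $ts\ge0$, this is at most $(2ts-t^2)/32\le s^2/32$. If $ts<0$, it is at most $t^2(41/3072-1/32)\le0$. ∎

### 7.2 Two letters

Let $Y_1,Y_2$ be copies of $Y$, let $\xi_1,\xi_2$ be uniform signs, and let $\nu_1,\nu_2$ be signs of mean $1/4$, all independent. Put $\ell_i=\operatorname{artanh}Y_i$ and
$$
\sigma_i=\xi_i\nu_i,\qquad U=(\sigma_1,\sigma_2),\qquad V=\sigma_1\sigma_2.
$$
Given these variables, draw a sign $\tau$ with probability proportional to $e^{\tau(\ell_1+\ell_2)}$. Set $Z_i=\tau\sigma_i$. Define
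$$
C_*=\tfrac12\big[I(\xi_1,\xi_2;V)+I(U,Y_1,Y_2;Z_1,Z_2|V)\big],\qquad \mu=\mathbb E[Z_i\sigma_i\ell_i].
$$
By symmetry, $\mu$ does not depend on $i$.

**Lemma 9.** *We have $C_*<\ln2$ and $C_*=\mu-c_0-\gamma$, where $\gamma>10^{-4}$.*

*Proof.* Since $\mathbb E[\nu_1\nu_2]=1/16$, the first mutual information is $\Psi(1/16)$.

Given $V$, the pair $(Z_1,Z_2)$ is uniform on the two pairs with product $V$. The second mutual information is therefore
$$
\ln2-H(\tau|Y_1,Y_2)=2\mu-\mathbb E\ln\cosh(\ell_1+\ell_2).
$$
In particular $C_*<\ln2$. Since $\cosh(\ell_1+\ell_2)=\cosh\ell_1\cosh\ell_2\,(1+Y_1Y_2)$, the stated identity holds with
$$
2\gamma=\mathbb E\ln(1+Y_1Y_2)-\Psi(1/16).
$$

For $a\ge b>0$, the standard mean inequalities give $2\frac{a-b}{a+b}\le\ln\frac ab\le\frac{a-b}{\sqrt{ab}}$. Thus
$$
\begin{aligned}
256\,\mathbb E\ln(1+Y_1Y_2)&=225\ln\tfrac{65}{64}-30\ln\tfrac{64}{57}+\ln\tfrac{113}{64}\\
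&\ge\tfrac{450}{129}-\tfrac{210}{\sqrt{3648}}+\tfrac{98}{177}\\
&>3.488-3.477+0.553=0.564.
\end{aligned}
$$
By (11), $256\,\Psi(1/16)\le128/255<0.502$. So $\gamma>0.062/512>10^{-4}$. ∎

### 7.3 Part (a)

The region given by (1) and (2) is closed. Indeed, Carathéodory's theorem bounds the alphabets when applied first to $U$ for each value of $V$, and then to $V$.

The region is achievable by the scheme of [5]. The encoder selects $V^n$, and then $U^n$ over $V$, and sends bin indices of total rate $I(X;U|Y)+4\delta$. Decoder 1 recovers both words and applies $g$. It selects $Z^n$ over $V$ using $T=(U,Y)$, and forwards the $V$- and $Z$-indices through its idle actions as in Section 6. The same scheme applies to pairs of source letters.

*The instance.* The source is a pair of signs $X=(\xi,\zeta)$. Here $\xi$ is uniform and independent of $(\zeta,Y)$, and $\mathbb E[\zeta|Y]=\ell/2$. Since $|\ell|\le\frac12\ln15<1.36$, every triple $(\xi,\zeta,y)$ has positive probability.

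Both decoders output signs, with $d_1=1\{\hat x\ne\xi\}$ and $d_2=1\{z\ne\xi\zeta\}$. The actions are idle bits with $\Lambda(a)=a$. Choose $\Gamma<1/2$ with $h(\Gamma)=C_*$, so that $C=C_*$. Set
$$
R=\Psi(1/4),\qquad D_1=3/8,\qquad 1-2D_2=\mu/8.
$$

*The point is achievable.* Use the two-letter law above, with $\hat X_i=\sigma_i$. Its two rates per letter are $\Psi(1/4)$ and $C_*$. Also $\Pr(\sigma_i\ne\xi_i)=3/8$, and
$$
\mathbb E[Z_i\xi_i\zeta_i]=\mathbb E\big[Z_i\,(\sigma_i/4)(\ell_i/2)\big]=\mu/8.
$$

*No one-letter law attains it.* Suppose one did, and put $m=\mathbb E[\xi|U,Y]$. The constraint $D_1=3/8$ gives $\mathbb E|m|\ge1/4$. On the other hand,
$$
\Psi(1/4)\ge I(X;U|Y)=\mathbb E\Psi(m)+I(\zeta;U|\xi,Y).
$$
Strict convexity forces $|m|=1/4$ almost surely and $I(\zeta;U|\xi,Y)=0$.

By full support, $p(u|\xi,\zeta)$ therefore does not depend on $\zeta$. Hence $(U,\xi)$ is independent of $(\zeta,Y)$, and $m=\sigma/4$ for a sign $\sigma$ that is a function of $U$.

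Given $(U,Y)$, the signs $Z,\xi,\zeta$ are independent. So the constraint $D_2$ gives $\mathbb E[Z\sigma\ell]\ge\mu$. With $s=\mathbb E[\sigma|V]$, (11) gives $I(X;V)=\mathbb E\Psi(s/4)\ge\mathbb Es^2/32$. By Lemma 8,
$$
C_*\ge I(X;V)+I(U,Y;Z|V)\ge\mu-c_0.
$$
This contradicts Lemma 9.

### 7.4 Part (b)

We imitate the relay's distortion constraint by a rare, heavily weighted request. Put
$$
\alpha=10^6,\qquad \eta=10^{-6},\qquad \beta=\Psi'(1/4),\qquad c_1=\Psi(1/4)-\beta/4.
$$
The encoder sees a uniform sign $X$. The relay sees $(Y,\chi)$, where $\chi\sim\mathrm{Bernoulli}(\eta)$, and $X,Y,\chi$ are independent. The output is a pair of signs $(Z',Z'')$, with distortion
$$
d=-x\big(4z'\operatorname{artanh}y+\alpha\beta\chi z''/\eta\big).
$$
Adding a constant makes $d$ nonnegative. Write $D$ for the distortion level.

*One letter.* Take any law in (2), with $(Y,\chi)$ in place of $Y$. Put $m=\mathbb E[X|U]$. Let $\sigma$ be the sign of $m$, with $\sigma=1$ when $m=0$. Put $s=\mathbb E[\sigma|V]$ and $\omega=(\mathbb E(m-\sigma/4)^2)^{1/2}$. Then
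$$
\begin{aligned}
I(X;U)-\tfrac\beta\eta\mathbb E[\chi XZ'']&\ge\mathbb E[\Psi(m)-\beta|m|]\ge c_1+\omega^2/2,\\
4\,\mathbb E[XZ'\ell]=4\,\mathbb E[mZ'\ell]&\le\mathbb E[\sigma Z'\ell]+5.5\,\omega,\\
I(X;V)\ge\tfrac12\mathbb E\big[(\mathbb E[m|V])^2\big]&\ge\mathbb Es^2/32-\omega/4.
\end{aligned}
$$
These use $\Psi''\ge1$, $|\ell|<1.36$ and (11), respectively. Apply Lemma 8 to $Z'$. Every point in the closure of the inner bound then satisfies
$$
\alpha R+C+D\ \ge\ \alpha c_1-c_0+\alpha\omega^2/2-6\omega\ \ge\ \alpha c_1-c_0-18/\alpha. \tag{12}
$$

*Two letters.* Use the law of Section 7.2 with $\xi_i=X_i$ and $Z_i'=Z_i$. Set $Z_i''=\sigma_i$ if $\chi_i=1$, and $Z''_i=1$ otherwise. This output adds at most $h(\eta/2)<10^{-5}$ to the second rate per letter.

Applied to pairs, the achievability theorem of [5] gives a point with
$$
R=\Psi(1/4),\qquad C\le C_*+10^{-5},\qquad D=-\mu-\alpha\beta/4.
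$$
By Lemma 9, this point has $\alpha R+C+D<\alpha c_1-c_0-9\cdot10^{-5}$. It violates (12), since $18/\alpha=1.8\cdot10^{-5}$. ∎

## 8. What remains open

Theorems 1 and 2 hold for all instances, but I have not determined $R_{\rm ad}$ for all instances. A general solution would include the cascade network with side information at the relay. By Theorem 5, it would have to improve on the bound (2) even when the actions are idle.
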